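# A one-contraction proof of global well-posedness for the binary–ternary Boltzmann equation near vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ampatzoglou, Gamba, Pavlović and Tasković proved that the binary–ternary Boltzmann equation has a unique global nonnegative mild solution for data below a small Maxwellian. We give a short, self-contained proof with the same kernels, notion of solution, smallness condition and bound. The solution is the fixed point of the positive part of the Duhamel map, so no monotone scheme, linear problem or second iteration is needed. A change of metric then gives uniqueness without any size restriction.

## 1. The theorem

Fix $d\ge2$. We treat collisions of $k=2$ and $k=3$ particles together and put $n=(k-1)d$. The incoming velocities are $\mathbf v=(v_0,\dots,v_{k-1})$, with $v_0=v$. The relative velocity is $u=(u_1,\dots,u_{k-1})\in\mathbb R^n$, where $u_j=v_j-v$. For $\omega=(\omega_1,\dots,\omega_{k-1})\in\mathbb S^{n-1}$, the outgoing velocities are

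$$
v_0^*=v+c\sum_{j\ge1}\omega_j,\qquad v_j^*=v_j-c\,\omega_j\quad(j\ge1),\qquad
c=\begin{cases}\omega\cdot u,&k=2,\\[1mm] \dfrac{\omega\cdot u}{1+\omega_1\cdot\omega_2},&k=3.\end{cases}
\tag{1}
$$

The collision kernels are

$$
B_2=|u|^{\gamma_2}\,b_2\Big(\frac{u\cdot\omega}{|u|}\Big),\qquad
B_3=w^{\gamma_3}\,b_3\Big(\frac{u\cdot\omega}{w},\,\omega_1\cdot\omega_2\Big),\qquad
w^2=|u_1|^2+|u_2|^2+|u_1-u_2|^2.
$$

Here $\gamma_2\in(1-d,1]$, $\gamma_3\in(1-2d,1]$, and $b_2,b_3\ge0$ are measurable. Let $\|b_k\|$ be the supremum over $u\ne0$ of the integral of the angular factor over $\mathbb S^{n-1}$. We assume that $\|b_2\|$ and $\|b_3\|$ are finite and not both zero. Since $|u|\le w\le\sqrt3\,|u|$ and $\gamma_k\le1$,

$$
\int_{\mathbb S^{n-1}}B_k\,d\omega\le\sqrt3\,\|b_k\|\,|u|^{\gamma_k}.
\tag{2}
$$

This is the only estimate on the kernels that we use. The evenness of $b_k$ assumed in [1] is not needed.

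For $f=f(t,x,v)$, define the gain and loss terms

$$
G_kf=\iint B_k\prod_{j=0}^{k-1}f(t,x,v_j^*)\,d\omega\,du,\qquad
L_kf=\iint B_k\prod_{j=0}^{k-1}f(t,x,v_j)\,d\omega\,du.
$$

With $G=G_2+G_3$ and $L=L_2+L_3$, the binary–ternary Boltzmann equation is

$$
\partial_tf+v\cdot\nabla_xf=Gf-Lf,\qquad f(0)=f_0.
\tag{3}
$$

Fix $\alpha,\beta>0$ and $0<T\le\infty$. Write $L^1=L^1(\mathbb R^{2d})$ and

$$
M(x,v)=e^{-\alpha|x|^2-\beta|v|^2},\qquad \|h\|_M=\|h/M\|_{L^\infty},\qquad f^\#(t,x,v)=f(t,x+tv,v).
$$

As in [1, Definition 2.7], a **mild solution** of (3) on $[0,T)$ is a function $f\ge0$ such that:

1. $f^\#\in C([0,T);L^1)$ and $\sup_{0\le t<T}\|f^\#(t)\|_M<\infty$;
2. $(Gf)^\#$ and $(Lf)^\#$ belong to $L^\infty([0,T);L^1)$;
3. $f^\#(0)=f_0$, and $f^\#$ has weak time derivative $(Gf-Lf)^\#$.

Take any $C_d\ge\sqrt{3\pi}\,\max\{\pi^d,|\mathbb S^{d-1}|,|\mathbb S^{2d-1}|\}$, and set

$$
K_\beta=C_d\Big[\|b_2\|\Big(\beta^{-d/2}+\frac1{d+\gamma_2-1}\Big)+\|b_3\|\Big(\beta^{-d}+\frac1{2d+\gamma_3-1}\Big)\Big],
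$$

$$
\kappa=K_\beta\,\alpha^{-1/2},\qquad \rho=\frac{\alpha^{1/4}}{2\sqrt{6K_\beta}}=(24\kappa)^{-1/2},\qquad A=12\kappa(1+\rho).
$$

**Theorem 1** ([1, Theorem 2.10]). *Let $f_0\ge0$ satisfy*

$$
\varepsilon:=\|f_0\|_M<\frac1{4A}=\frac{\alpha^{1/2}}{48K_\beta\Big(1+\frac{\alpha^{1/4}}{2\sqrt{6K_\beta}}\Big)}.
$$

*Then (3) has exactly one mild solution on $[0,T)$ such that*

$$
\sup_{0\le t<T}\|f^\#(t)\|_M\le\frac{1-\sqrt{1-4A\varepsilon}}{2A}.
\tag{4}
$$

## 2. Previous work and what is new

**The known proof.** The only proof of Theorem 1 that I know is the original one [1]. It adapts the monotone iteration of Kaniel and Shinbrot [2], which Illner and Shinbrot [3] used for binary collisions near vacuum. It consists of:

- convolution and time-integral estimates;
- $L^1$ estimates for the collision terms, their symmetrization, and an $L^1$ continuity result;
- existence, uniqueness and comparison for an auxiliary linear problem;
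- two coupled monotone sequences and a beginning condition;
- a contraction estimate to identify the two limits.

According to Hu, Xiong and Xu [4], who treat the equation near equilibrium, Wei and Yu extended the near-vacuum result to a space of integrable functions. I have not seen that paper.

**Shorter arguments for related equations.** For binary collisions, Hamdache [5] and Bardos, Gamba, Golse and Levermore [6] use a direct fixed-point argument. Its drawback is that the Duhamel map does not preserve sign.

The positivity criterion in [6, Theorem 2.1(b)] requires the datum to lie above a positive multiple of a Maxwellian, so it excludes compactly supported data. For general nonnegative data, the usual remedy is a second construction. Glassey [7, Chapter 2] returns to the Kaniel–Shinbrot iteration, as do [8, 9] for wave kinetic equations. Niesdroy [10], working with hard spheres in other function spaces, follows the contraction with a second iteration through linear problems.

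**What is new.** We obtain existence, nonnegativity, the bound (4) and uniqueness from one application of Banach's theorem, to the map

$$
f\longmapsto(\text{Duhamel map of }f)_+ .
$$

Taking the positive part costs nothing in the estimates. A one-variable observation shows that it has no effect at the fixed point. This removes the second, third and fourth items in the list above. It also removes the second construction needed in the contraction-based arguments. We use no integrating factor and no micro-reversibility of the kernels.

Section 5, which is not needed for Theorem 1, proves more than is stated in [1]: uniqueness holds among all mild solutions, and existence holds for larger data.

**Credit for the ingredients.** The time-integral estimate in Section 3 is the Illner–Shinbrot computation. See [3] and [6, Lemma 2.2], and [1] for the ternary case. We prove it in full. Truncating the unknown and then showing that the truncation is inactive is also an old device. In kinetic theory it appears in Dolbeault's work on Fermi–Dirac particles [11] and, with positive parts, in stationary problems [12, §6.1]. The contribution here is the observation that these two ingredients suffice for the whole theorem.

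## 3. The travelling Maxwellian

Put $m(t,x,v)=M(x-tv,v)$, so that $m^\#=M$. Define its collision frequencies by

$$
\nu_k(t,x,v)=\iint B_k\prod_{j=1}^{k-1}m(t,x,v_j)\,d\omega\,du,
$$

and write $\langle v\rangle=(1+|v|^2)^{1/2}$.

**Lemma.** *For $k=2,3$ the following hold everywhere.*

**(a)** $\prod_{j=0}^{k-1}m(t,x,v_j^*)=\prod_{j=0}^{k-1}m(t,x,v_j)$. *Hence $G_km=L_km=\nu_km$.*

**(b)** $\int_0^\infty\nu_k^\#(t,x,v)\,dt\le\kappa$.

**(c)** $\nu_k(t,x,v)\le C\langle v\rangle$, *with $C$ independent of $(t,x,v)$.*

*Proof.* (a) Let $N=(-\sum_j\omega_j,\omega_1,\dots,\omega_{k-1})\in\mathbb R^{kd}$, so that $N\cdot\mathbf v=\omega\cdot u$. We have $|N|^2=2$ for $k=2$, and $|N|^2=2(1+\omega_1\cdot\omega_2)\ge1$ for $k=3$. Thus (1) is the orthogonal reflection

$$
\mathbf v^*=\mathbf v-2\,\frac{N\cdot\mathbf v}{|N|^2}\,N .
$$

It fixes $\mathbf x=(x,\dots,x)\in\mathbb R^{kd}$. It therefore preserves

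$$
\prod_{j=0}^{k-1}m(t,x,v_j)=e^{-\alpha|\mathbf x-t\mathbf v|^2-\beta|\mathbf v|^2}.
$$

(b) Let $X=(x,\dots,x)$ and $V=(v,\dots,v)$, both in $\mathbb R^n$. By (2),

$$
\nu_k^\#(t,x,v)\le\sqrt3\,\|b_k\|\int_{\mathbb R^n}|u|^{\gamma_k}e^{-\alpha|X-tu|^2-\beta|V+u|^2}\,du .
$$

Since $|X-tu|\ge\big|\,t|u|-|X|\,\big|$ for $t\ge0$, we have $\int_0^\infty e^{-\alpha|X-tu|^2}dt\le\sqrt{\pi/\alpha}\,|u|^{-1}$. Hence

$$
\begin{aligned}
\int_0^\infty\nu_k^\#\,dt
&\le\sqrt{3\pi/\alpha}\;\|b_k\|\int_{\mathbb R^n}|u|^{\gamma_k-1}e^{-\beta|V+u|^2}\,du\\
&\le\sqrt{3\pi/\alpha}\;\|b_k\|\Big(\frac{|\mathbb S^{n-1}|}{n+\gamma_k-1}+(\pi/\beta)^{n/2}\Big)\le\kappa .
\end{aligned}
$$

In the second line we bounded the Gaussian by $1$ on $\{|u|\le1\}$, and $|u|^{\gamma_k-1}$ by $1$ on $\{|u|>1\}$.

(c) The function $|u|^{\gamma_k}$ is integrable on $\{|u|\le1\}$. Elsewhere it is at most $|u|\le|V|+|V+u|$. So (2) gives, for each $\sigma>0$,

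$$
\iint B_k\,e^{-\sigma|V+u|^2}\,d\omega\,du\le C(\sigma)\langle v\rangle .
\tag{5}
$$

Take $\sigma=\beta$ and use $\prod_{j\ge1}m(t,x,v_j)\le e^{-\beta|V+u|^2}$. ∎

*Null sets.* For fixed $\omega$, the maps $(x,\mathbf v)\mapsto(x,v_j)$ and $(x,\mathbf v)\mapsto(x,v_j^*)$ are linear and onto, so they pull null sets back to null sets. By Tonelli's theorem, $G_k$ and $L_k$ respect equality almost everywhere, both at fixed $t$ and jointly in $(t,x,v)$. So does the operation $\#$. We may therefore use Borel representatives that satisfy their bounds everywhere.

## 4. Proof of Theorem 1

Let $R$ be the right side of (4). Then $\varepsilon+AR^2=R$ and

$$
R<\frac1{2A}=\frac{\rho^2}{1+\rho}<\rho .
$$

Thus $\kappa(1+R)\le A/12$, which gives

$$
\varepsilon+\kappa(R^2+R^3)\le R,\qquad \kappa(4R+6R^2)\le\tfrac12AR<\tfrac14 .
\tag{6}
$$

**Step 1: the contraction.** Let $E$ be the set of measurable functions on $[0,T)\times\mathbb R^{2d}$, modulo null sets, such that $0\le f\le Rm$. It is complete for the metric

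$$
D(f,g)=\|(f-g)/m\|_{L^\infty}.
$$

For $k$ pairs of numbers $a_j,a_j'\in[0,R]$, changing one factor at a time gives

$$
\Big|\prod_j a_j-\prod_j a_j'\Big|\le kR^{k-1}\max_j|a_j-a_j'| .
\tag{7}
$$

Let $f,g\in E$, and let $P_k$ be either $G_k$ or $L_k$. Apply (7) to the values of $f/m$ and $g/m$. By part (a) of the Lemma,

$$
0\le P_kf\le R^k\nu_km,\qquad |P_kf-P_kg|\le kR^{k-1}D(f,g)\,\nu_km .
\tag{8}
$$

Define the Duhamel map $\Psi$ by

$$
(\Psi f)^\#(t,x,v)=f_0(x,v)+\int_0^t(Gf-Lf)^\#(s,x,v)\,ds .
$$

Since $m^\#=M$ does not depend on time, (8) and part (b) show that this integral converges absolutely. Together with $Lf\ge0$ and (6), they give

$$
\Psi f\le\big(\varepsilon+\kappa R^2+\kappa R^3\big)m\le Rm,
$$

$$
|\Psi f-\Psi g|\le\kappa(4R+6R^2)\,D(f,g)\,m\le\tfrac14D(f,g)\,m .
$$

The function $y\mapsto y_+=\max(y,0)$ is 1-Lipschitz. So $\Phi f:=(\Psi f)_+$ maps $E$ into itself and is a contraction. Let $g\in E$ be its unique fixed point.

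**Step 2: the positive part has no effect.** Put $f=\Psi g$, so that $g=f_+$ almost everywhere. By Fubini's theorem, for almost every $(x,v)$ the absolutely continuous function $y(t)=f^\#(t,x,v)$ satisfies $y(0)\ge0$ and

$$
y'=(Gg)^\#-(Lg)^\#,\qquad g^\#=y_+\qquad\text{for almost every }t .
$$

The gain term is nonnegative. The loss term contains the factor $g^\#(t,x,v)$, which vanishes where $y<0$. Hence $y'\ge0$ almost everywhere on $\{y<0\}$.

Suppose that $y(t)<0$ for some $t$, and let $s<t$ be the last zero of $y$ before $t$. Then $y(t)=\int_s^ty'\ge0$, a contradiction. So $y\ge0$ on $[0,T)$.

It follows that $f=g$ almost everywhere. Consequently, for almost every $(x,v)$ and all $t\in[0,T)$,

$$
0\le f^\#(t)\le RM,\qquad f^\#(t)=f_0+\int_0^t(Gf-Lf)^\#(s)\,ds .
\tag{9}
$$

**Step 3: $f$ is a mild solution.** By (8) and part (c), at every time $(Gf)^\#$ and $(Lf)^\#$ are nonnegative and bounded by a fixed multiple of $\langle v\rangle M\in L^1$. This is condition 2. By Fubini's theorem, the identity in (9) holds in $L^1$. Thus $f^\#$ is Lipschitz with values in $L^1$, starts at $f_0$, and has weak derivative $(Gf-Lf)^\#$. With the bound in (9), this gives conditions 1 and 3 and the estimate (4).

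**Step 4: uniqueness.** Let $h$ be a mild solution satisfying (4). Since $h^\#$ is a continuous curve in $L^1$, the function $h$ has a jointly measurable version, and this version belongs to $E$. Integrating condition 3 in time gives $h=\Psi h$. Since $h\ge0$, we also have $h=\Phi h$. Hence $h=f$ almost everywhere, and continuity in $L^1$ gives $h(t)=f(t)$ for every $t$. ∎

**Remark on $C_d$.** In [1] the constant $C_d$ is unspecified and is chosen so that the time-integral estimate [1, Proposition 3.7] holds. Our proof uses $C_d$ only through the bound $\int_0^T\nu_k^\#\,dt\le\kappa$. That bound is the special case of their estimate in which every argument equals $m$. So the proof also works for every value of $C_d$ that is admissible in [1].

## 5. Unconditional uniqueness and larger data

The second inequality in (6) can be dropped by changing the metric. We use a weight in the manner of Bielecki [13]. Trading Gaussian decay in $v$ for control of an unbounded collision frequency is familiar from the Boltzmann–Grad limit; see [14].

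**Theorem 2.** *Let $f_0\ge0$ and $\varepsilon=\|f_0\|_M<\infty$.*

**(i)** *Equation (3) has at most one mild solution on $[0,T)$. Neither the datum nor the solution is assumed small.*

**(ii)** *If $\varepsilon+\kappa(R^2+R^3)\le R$ for some $R\ge0$, then a mild solution exists and satisfies $\sup_t\|f^\#(t)\|_M\le R$. Such an $R$ exists whenever $\varepsilon\le\frac{15}{16A}$, which is $15/4$ times the threshold of Theorem 1.*

*Proof.* Fix any $R\ge0$, and define $E$ and $\Psi$ as before. For $\lambda>0$ and $t,r\ge0$, let

$$
\phi(t,r)=\lambda t\sqrt{1+r+(\lambda t/\beta)^2},\qquad W(t,v)=e^{\phi(t,|v|^2)}\ge1 .
$$

Direct differentiation gives

$$
0\le\partial_r\phi\le\beta/2,\qquad \partial_tW\ge\lambda\langle v\rangle W .
\tag{10}
$$

The set $E$ is complete for the metric $D_\lambda(f,g)=\|(f-g)/(mW)\|_{L^\infty}$, because $\{h:0\le h\le R/W\}$ is closed in $L^\infty$.

Each of the velocities $z=v_j$ and $z=v_j^*$ satisfies $|z|^2\le|\mathbf v|^2=|v|^2+|V+u|^2$. So the first part of (10) gives

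$$
W(t,z)\le W(t,v)\,e^{\beta|V+u|^2/2}.
$$

Using (7), part (a) of the Lemma and (5), we obtain

$$
\begin{aligned}
|P_kf-P_kg|
&\le kR^{k-1}D_\lambda(f,g)\,mW\iint B_k\,e^{-\beta|V+u|^2/2}\,d\omega\,du\\
&\le kR^{k-1}C(\beta/2)\,D_\lambda(f,g)\,m\,\langle v\rangle W .
\end{aligned}
$$

The second part of (10) gives $\int_0^t\langle v\rangle W(s,v)\,ds\le W(t,v)/\lambda$. Integrating along characteristics, we find

$$
D_\lambda(\Psi f,\Psi g)\le\frac{(4R+6R^2)\,C(\beta/2)}{\lambda}\,D_\lambda(f,g)\le\tfrac12D_\lambda(f,g)
\tag{11}
$$

for large $\lambda$, since $C(\beta/2)$ does not depend on $\lambda$.

(i) By condition 1, any two mild solutions lie in $E$ for some $R$. As in Step 4, both are fixed by $\Psi$. By (11) they coincide.

(ii) The hypothesis gives $\Phi(E)\subset E$, as in Step 1. By (11), $\Phi$ is a contraction for $D_\lambda$. Steps 2 and 3 apply unchanged.

For the last assertion, take $R=\frac3{2A}<3\rho$. Then $\kappa R(1+R)\le3\kappa(1+\rho)R=\frac38$. Therefore $R-\kappa(R^2+R^3)\ge\frac58R=\frac{15}{16A}$. ∎

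## References

The references are for credit and comparison. No result from them is used in the proofs.

[1] I. Ampatzoglou, I. M. Gamba, N. Pavlović, M. Tasković, *Global well-posedness of a binary–ternary Boltzmann equation*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 39 (2022). Numbering follows arXiv:1910.14476.

[2] S. Kaniel, M. Shinbrot, *The Boltzmann equation I. Uniqueness and local existence*, Comm. Math. Phys. 58 (1978), 65–84.

[3] R. Illner, M. Shinbrot, *The Boltzmann equation: global existence for a rare gas in an infinite vacuum*, Comm. Math. Phys. 95 (1984), 217–226.

[4] X. Hu, L. Xiong, Z. Xu, *The binary–ternary Boltzmann equation near equilibrium*, arXiv:2609.22980.

[5] K. Hamdache, *Existence in the large and asymptotic behaviour for the Boltzmann equation*, Japan J. Appl. Math. 2 (1985), 1–15.

[6] C. Bardos, I. M. Gamba, F. Golse, C. D. Levermore, *Global solutions of the Boltzmann equation over $\mathbb R^D$ near global Maxwellians with small mass*, Comm. Math. Phys. 346 (2016). Numbering follows arXiv:1409.1430.

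[7] R. T. Glassey, *The Cauchy Problem in Kinetic Theory*, SIAM, 1996.

[8] I. Ampatzoglou, *Global well-posedness and stability of the inhomogeneous kinetic wave equation near vacuum*, arXiv:2207.08315.

[9] N. Pavlović, M. Tasković, L. Velasco, *Inhomogeneous six-wave kinetic equation in exponentially weighted $L^\infty$ spaces*, arXiv:2501.10565.

[10] A. Niesdroy, *Global well-posedness of the Boltzmann equation via bilinear estimates*, arXiv:2607.10143.

[11] J. Dolbeault, *Kinetic models and quantum effects: a modified Boltzmann equation for Fermi–Dirac particles*, Arch. Rational Mech. Anal. 127 (1994), 101–131.

[12] R. Esposito, Y. Guo, R. Marra, *Hydrodynamic limit of a kinetic gas flow past an obstacle*, arXiv:1702.05656.

[13] A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261–264.

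[14] S. Ukai, *The Boltzmann–Grad limit and Cauchy–Kovalevskaya theorem*, Japan J. Indust. Appl. Math. 18 (2001), 383–392.
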